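\documentclass[12pt]{extarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Count}{\textup{\textsc{Count}}}
\newcommand{\Exist}{\textup{\textsc{Exist}}}
\newcommand{\sharpP}{\textup{\#P}}

\title{\bf The Complexity of Real Root Counting\\ on Chebyshev Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Solving sparse equations in the Chebyshev basis means intersecting a Chebyshev variety with a linear space. For cosine Chebyshev varieties of any fixed dimension and codimension, we determine whether the real solutions can be counted efficiently. They can be counted in polynomial time in codimension at most one, and the problem is \#P-hard in every higher codimension. In particular, counting the real roots of a Chebyshev trinomial is \#P-hard. The reductions for curves in three- and four-space use zero-error randomness, and all others are deterministic. We also show that it is NP-hard to decide whether a polynomial with six Chebyshev terms has a root in $[-1,1]$. As applications, Plaisted's theorem on roots of modulus one holds with eleven terms, and counting the roots of a tetranomial in the unit disc is \#P-hard.
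\end{abstract}

\section{Introduction}

The Chebyshev polynomials $T_k$ are determined by the identity $T_k(\cos\theta)=\cos(k\theta)$. They are the basis of choice for computing with polynomials on $[-1,1]$, see \cite{trefethen}. A polynomial
\begin{equation}\label{eq:univ}
f(t)\,=\,c_0+c_1\,T_{a_1}(t)+\cdots+c_n\,T_{a_n}(t)
\end{equation}
with few terms has a short description, even when its degree is enormous. In the monomial basis, sparsity can be exploited for real root finding. Descartes' rule bounds the number of real roots, and those of a trinomial can be counted in time polynomial in the number of digits of the input \cite{BRS}. In contrast, \eqref{eq:univ} may have as many real roots as its degree. This rules out listing them quickly, but it does not rule out counting them, or deciding whether there are any. These are the two problems we study.

We work in any number of variables. A matrix $A=[a_1~\cdots~a_n]\in\N^{m\times n}$, a coefficient matrix $C=(c_{i,j})$ and a vector $c_0=(c_{i,0})$ define the equations
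\begin{equation}\label{eq:system}
c_{i,0}+\sum_{j=1}^n c_{i,j}\cos(a_j\cdot u)\,=\,0,\qquad i=1,\ldots,m.
\end{equation}
For $m=1$, the real solutions correspond to the roots $t=\cos u$ of \eqref{eq:univ} in $[-1,1]$. Bel-Afia, Meroni and Telen \cite{BMT} interpret \eqref{eq:system} as the linear equations $c_0+C\cdot x=0$ on the \emph{cosine Chebyshev variety} ${\cal X}_{A,\cos}\subset\mathbb{C}^n$, which is parametrized by $(\cos(a_1\cdot u),\ldots,\cos(a_n\cdot u))$. If $A$ has rank $m$, this variety has dimension $m$, and the generic number of complex solutions is governed by the volume of a polytope \cite[Theorems 5.2 and 5.3]{BMT}. Real solutions are left as a direction for further research. In particular, \cite[Section 6.1]{BMT} asks what becomes of the real root counts for plane Chebyshev curves when one moves to curves in space.

It turns out that the answer depends on the codimension $n-m$. The real solutions of \eqref{eq:system} are controlled by the position of a lattice of rank $n-m$ relative to a curved region. In rank one, we only need to count integers in intervals. In rank two, the region can imitate a conic, and integer points on conics encode hard problems. For instance, the number of real roots of
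\[
(2-\varepsilon)\,T_{D^2}(t)-T_D(t)-T_1(t),\qquad D\text{ odd and large},
\]
records the number of integer points in a disc of radius about $D\sqrt{\varepsilon/(2\pi^2)}$.

\paragraph{Related work.} For monomial systems of $m$ equations with $m+2$ terms, real root counting in polynomial time is due to Bihan, Rojas and Stella for $m=1$ \cite{BRS}, and to Rojas for fixed $m$ and generic coefficients \cite{rojas}. Our algorithm follows their strategy: reduce to one variable and apply lower bounds for linear forms in logarithms. Jindal and Sagraloff \cite{JS} isolate the real roots of a sparse polynomial in the monomial basis, when these are simple, in time polynomial in the input size and the logarithm of the inverse root separation. Plaisted \cite{plaisted} proved that it is NP-hard to decide whether a sparse polynomial has a root of modulus one. The number of terms in his construction grows with the instance. To our knowledge, no hardness result for this problem, or for \eqref{eq:univ}, was known with a bounded number of terms.

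Our starting points are two known hardness results about conics. The first is that of Manders and Adleman \cite{MA} on quadratic congruences, which was used for integer polynomial optimization in two variables in \cite{DHKW}. The second is that of Parzanchevski and Sarnak \cite[Theorem 2.2]{PS}, who encode subset sums in the angles of Gaussian primes; see also \cite{sardari}. We adapt both to counting. The degree of cosine Chebyshev varieties, and their extension to Lissajous varieties, are studied further in \cite{MT}.

\paragraph{Contributions and outline.} Section \ref{sec:2} fixes the computational problems and states the classification (Theorem \ref{thm:main}). Section \ref{sec:3} gives a polynomial time algorithm for Chebyshev hypersurfaces, without genericity assumptions (Theorem \ref{thm:easy}). Section \ref{sec:4} prepares two counting problems on conics. In Section \ref{sec:5} we prove that counting real roots of Chebyshev trinomials is \#P-hard under zero-error randomized reductions (Theorem \ref{thm:trinomial}). Section \ref{sec:6} contains the deterministic reductions, for surfaces in four-space (Theorem \ref{thm:surface}) and for polynomials with six terms (Theorem \ref{thm:six}). In Section \ref{sec:7} we return to the monomial basis (Corollary \ref{cor:circle}) and list what remains open.

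\section{Sparse root finding and complexity}\label{sec:2}

Integers, including the entries of $A$, are written in binary, and rational numbers are quotients of integers. Running times count bit operations. For fixed $n\geq m\geq 1$, the problem $\Count(m,n)$ takes as input matrices $A\in\N^{m\times n}$ and $C\in\Q^{m\times n}$ of rank $m$, and $c_0\in\Q^m$. It asks for the number of solutions $u\in(\R/2\pi\Z)^m$ of \eqref{eq:system}, which may be infinite. The problem $\Exist(m,n)$ asks whether this number is nonzero.

A counting problem is \emph{\#P-hard} if every function in \#P can be computed in polynomial time with an oracle for it. A \emph{zero-error randomized} reduction may toss coins, always gives the right answer, and runs in expected polynomial time. A polynomial time algorithm for a problem which is \#P-hard in this weaker sense would still imply ${\rm NP}={\rm ZPP}$.

\begin{theorem}\label{thm:main}
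Fix integers $n\geq m\geq 1$.
\begin{enumerate}
\item If $n\leq m+1$, then $\Count(m,n)$ can be solved in deterministic polynomial time.
\item If $m\geq2$ and $n\geq m+2$, or if $m=1$ and $n\geq5$, then $\Count(m,n)$ is \sharpP-hard and $\Exist(m,n)$ is \textup{NP}-hard, under deterministic reductions.
\item If $m=1$ and $n\in\{3,4\}$, then $\Count(m,n)$ is \sharpP-hard under zero-error randomized reductions.
\end{enumerate}
\end{theorem}

The three cases cover all pairs $(m,n)$. The proof is completed at the end of Section \ref{sec:6}.

All our reductions start from the following problem. For $w=(w_1,\ldots,w_r)\in\N^r\setminus\{0\}$, let
\[
Z(w)\,=\,\#\{\sigma\in\{\pm1\}^r\,:\,\sigma_1w_1+\cdots+\sigma_rw_r=0\}.
\]
Computing $Z(w)$ is \#P-hard, and deciding whether $Z(w)>0$ is NP-hard. Indeed, these statements are well known for the number of subsets of positive integers $b_1,\ldots,b_{r-1}$ with a given sum $b$, see \cite[Section 2.1]{CHW}. That number is $Z(w)/2$ for $w=(b_1,\ldots,b_{r-1},|2b-\sum_jb_j|)$.

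Below, implied constants are absolute, except that they may depend on $m$ in Section \ref{sec:3}. We freely use that $\pi$, square roots, trigonometric functions and their inverses can be approximated to $N$ bits in time polynomial in $N$ and the size of the argument.

\section{Chebyshev hypersurfaces}\label{sec:3}

When $n=m+1$, the linear space $c_0+C\cdot x=0$ is a line and ${\cal X}_{A,\cos}$ is a hypersurface. Its equation can have exponential degree, so we never compute it. Instead we use the following consequence of the theorem of Baker and W\"ustholz \cite{BW}. Let $z_1,\ldots,z_r$ be nonzero elements of a number field of degree at most $d$, with chosen logarithms. Let $h_j\geq1$ bound both $|\log z_j|$ and the logarithmic Weil height of $z_j$. If $b_1,\ldots,b_r$ are integers with $|b_j|\leq B$, where $B\geq3$, and $\Lambda=\sum_jb_j\log z_j$ is nonzero, then
\begin{equation}\label{eq:baker}
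\log|\Lambda|\,\geq\,-\kappa(r,d)\,h_1\cdots h_r\,\log B,
\end{equation}
for an explicit constant $\kappa(r,d)$.

\begin{theorem}\label{thm:easy}
For fixed $m$, the problems $\Count(m,m)$ and $\Count(m,m+1)$ can be solved in deterministic polynomial time.
\end{theorem}

\begin{proof}
If $n=m$, we append a zero column to $A$ and to $C$. So let $n=m+1$. Let $k\in\Z^n$ be a primitive vector spanning $\ker A$, and let $g$ be the greatest common divisor of the maximal minors of $A$. By the Smith normal form, $u\mapsto\theta=A^\top u$ is a $g$-to-one map from $(\R/2\pi\Z)^m$ onto $\{\theta\in(\R/2\pi\Z)^n:k\cdot\theta\in2\pi\Z\}$.

Write the line $c_0+C\cdot x=0$ as $x=p+sq$, with $p,q\in\Q^n$ and $q\neq0$. It meets $[-1,1]^n$ for $s$ in a compact interval $J$ with rational endpoints, which we may assume nonempty. For $s\in J$ and $\sigma\in\{\pm1\}^n$ put
\[
\psi_j(s)=\arccos(p_j+sq_j)\in[0,\pi],\qquad\varphi_\sigma(s)=\sum_{j=1}^n\sigma_jk_j\psi_j(s).
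\]
Let $e(s)$ be the number of indices $j$ with $\psi_j(s)\in\{0,\pi\}$. It is constant on the interior of $J$. Each $\theta$ with $\cos\theta=p+sq$ equals $(\sigma_j\psi_j(s))_j$ for exactly $2^{e(s)}$ vectors $\sigma$. Hence the number of solutions is
\begin{equation}\label{eq:formula}
g\cdot\sum_{\sigma}\ \sum_{s\in J,\ \varphi_\sigma(s)\in2\pi\Z}2^{-e(s)}.
\end{equation}

Fix $\sigma$. On the interior of $J$ we have
\[
\varphi_\sigma'(s)\,=\,-\sum_{q_j\neq0}\frac{\sigma_jk_jq_j}{\sqrt{1-(p_j+sq_j)^2}}.
\]
The zero set of this function is defined by an existential formula with a bounded number of variables and polynomials, all of bounded degree. The large integers $k_j$ appear only as coefficients. By quantifier elimination \cite[Chapter 14]{BPR}, we compute in polynomial time a subdivision of $J$ at $O(1)$ points, including the endpoints, such that on each open piece $\varphi_\sigma'$ is identically zero or nowhere zero, and we know which. The subdivision points are real algebraic numbers of bounded degree and polynomially bounded logarithmic height.

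To evaluate \eqref{eq:formula}, it now suffices to compute $\lfloor\varphi_\sigma(s)/2\pi\rfloor$ at each subdivision point $s$, and to decide whether $\varphi_\sigma(s)\in2\pi\Z$. Indeed, a piece on which $\varphi_\sigma$ is strictly monotone contains one solution $s$ for each multiple of $2\pi$ strictly between its end values. A piece on which $\varphi_\sigma$ is constant contains none or infinitely many.

From a rough approximation we find $\ell\in\Z$ with $|\varphi_\sigma(s)-2\pi\ell|<2\pi$. The number $z_j=e^{i\psi_j(s)}$ is a root of $z^2-2(p_j+sq_j)z+1$, so it has bounded degree and polynomially bounded logarithmic height. We have
\[
i\,(\varphi_\sigma(s)-2\pi\ell)\,=\,\sum_j\sigma_jk_j\log z_j\,-\,2\ell\log(-1).
\]
By \eqref{eq:baker}, this is zero or at least $2^{-N}$ in absolute value, where $N$ is an explicit polynomial in the input size. An approximation to $N+2$ bits determines the sign of $\varphi_\sigma(s)-2\pi\ell$.
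\end{proof}

\begin{example}
The matrix $A=\left[\begin{smallmatrix}1&1&2\\2&1&3\end{smallmatrix}\right]$ is the running example of \cite{BMT}. It has $g=1$ and $k=(1,1,-1)$. On the line $x=(s,s,s)$, the function $\varphi_\sigma$ is $\pm3\arccos s$ for two vectors $\sigma$, and $\pm\arccos s$ for the other six. In \eqref{eq:formula}, the value $s=-1/2$ contributes $2$ and the value $s=1$ contributes $8\cdot2^{-3}$. There are three real solutions. Accordingly, the equation $x_1^2+x_2^2+x_3^2-2x_1x_2x_3-1$ of ${\cal X}_{A,\cos}$ restricts to $-(s-1)^2(2s+1)$.
\end{example}

\section{Integer points on conics}\label{sec:4}

This section encodes $Z(w)$ by a parabola and by an ellipse. Throughout, we set
\[
\lambda\,=\,\frac{1}{4(w_1+\cdots+w_r)}.
\]
Both constructions rest on the same observation. If real numbers $\phi_j$ satisfy $|\phi_j-\lambda w_j|\leq\lambda/(4r)$, then the signed sums $\phi_\sigma=\sum_j\sigma_j\phi_j$ satisfy
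\begin{equation}\label{eq:gap}
|\phi_\sigma|\leq\frac\lambda4\quad\text{if }\ \sigma\cdot w=0,\qquad\qquad\frac{3\lambda}4\leq|\phi_\sigma|\leq\frac5{16}\quad\text{otherwise}.
\end{equation}
The first construction is a counting version of the one in \cite{MA}.

\begin{proposition}\label{prop:parabola}
Given $w$, one can compute in deterministic polynomial time integers $0\leq\alpha<\beta$ and $\gamma\geq1$ such that exactly $Z(w)$ integers $\xi\in[-\gamma,\gamma]$ satisfy $\xi^2\equiv\alpha\bmod\beta$.
\end{proposition}

\begin{proof}
Let $q_j$ be the least power of the $j$-th odd prime with $q_j\geq4r/\lambda$. One of the integers $\lfloor\lambda w_jq_j\rfloor$ and $\lfloor\lambda w_jq_j\rfloor+1$ is coprime to $q_j$. Call it $k_j$. The numbers $\phi_j=k_j/q_j$ satisfy \eqref{eq:gap}. Put $\beta=q_1\cdots q_r$ and $\xi_\sigma=\beta\phi_\sigma\in\Z$.

Modulo $q_j$, the integer $\xi_\sigma$ equals $\sigma_j$ times the unit $k_j\beta/q_j$. Hence the $\xi_\sigma$ are pairwise incongruent modulo $\beta$, and they have the same square $\alpha$. A unit has at most two square roots modulo an odd prime power, so the $\xi_\sigma$ are all the square roots of $\alpha$. By \eqref{eq:gap} they lie in $(-\beta/2,\beta/2)$, and $\gamma=\lfloor\lambda\beta/2\rfloor$ has the required property.
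\end{proof}

For the ellipse we need Gaussian primes in narrow sectors. By a theorem of Ricci, which is the case $\theta=1$ of \cite[Theorem 1.1]{stucky}, the sum of the von Mangoldt function over the ideals of $\Z[i]$ with norm at most $X$ and argument in $(\phi,\phi+\delta]$ is asymptotic to $2\delta X/\pi$, uniformly in $\phi$ and $X^{-1/4}\leq\delta\leq\pi/2$. Higher prime powers and inert primes contribute $O(\sqrt X\log X)$. Therefore, for $X$ larger than an absolute constant and $(\phi,\phi+\delta]\subset(0,\pi/4)$,
\begin{equation}\label{eq:ricci}
\#\{z\in\Z[i]\,:\,|z|^2\leq X\text{ is prime},\ \phi<\arg z\leq\phi+\delta\}\,\geq\,\frac{\delta X}{2\log X}.
\end{equation}

A pair of rational numbers $\mu\in[1,2]$ and $R\geq1$ is \emph{admissible} if the ellipse $u^2+\mu v^2=R$ contains no integer point. We write
\[
S(\mu,R)\,=\,\#\{(u,v)\in\Z^2\,:\,u^2+\mu v^2<R\}.
\]
For polygons, the analogous count takes polynomial time \cite{barvinok}. The next proof uses the Gaussian primes of \cite[Theorem 2.2]{PS}, and then isolates an arc of a circle by deforming it.

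\begin{proposition}\label{prop:ellipse}
Computing $S(\mu,R)$ for admissible $(\mu,R)$ is \sharpP-hard under zero-error randomized reductions.
\end{proposition}

\begin{proof}
Given $w$, we first find $z_1,\ldots,z_r\in\Z[i]$ whose norms are distinct odd primes and whose arguments satisfy $|\arg z_j-\lambda w_j|\leq\lambda/(4r)$.

Put $\delta=\lambda/(12r)$ and $M=M_0\lceil\delta^{-2}\rceil$, for a large absolute constant $M_0\in\N$. Compute a rational $s_j\geq0$ with $s_j\leq\tan(\lambda w_j)\leq s_j+\delta$. Choose $x\in\{1,\ldots,M\}$ and $l\in\{0,\ldots,\lceil3\delta M\rceil\}$ uniformly at random, and put $y=\lceil s_jx\rceil+l$. Accept $z_j=x+iy$ if $y\leq(s_j+3\delta)x$ and $x^2+y^2$ is a prime not used before. Otherwise try again. Primality is tested deterministically \cite{AKS}. An accepted point has argument within $3\delta$ of $\lambda w_j$, and its norm is odd because $y<x$. There are $O(\delta M^2)$ possible samples. They include all points counted in \eqref{eq:ricci} for $X=M^2$ and $\phi=\lambda w_j$, and at most $r\leq\sqrt M$ of these are rejected. So the expected number of trials is $O(\log M)$.

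Let $N=|z_1\cdots z_r|^2$. By unique factorization, the integer points on $u^2+v^2=N$ are the $4\cdot2^r$ distinct numbers $u+iv=i^k\sqrt N\,e^{i\phi_\sigma}$, where $\phi_j=\arg z_j$ and $k\in\{0,1,2,3\}$. By \eqref{eq:gap}, such a point satisfies $|v|\leq\lambda|u|/2$ if and only if $k$ is even and $\sigma\cdot w=0$. Hence exactly $2Z(w)$ of them satisfy $v^2\leq Y$, where $Y=\lfloor\lambda^2N/(4+\lambda^2)\rfloor$.

Put $\mu=1+1/(4N)$ and $R_y=N+(y+\frac12)/(4N)$, for $y\in\{-1,Y\}$. Then
\[
u^2+\mu v^2-R_y\,=\,(u^2+v^2-N)+\frac{v^2-y-\frac12}{4N}.
\]
At integer points, this is negative inside the circle $u^2+v^2=N$ and positive outside. On the circle it has the sign of $v^2-y-\frac12$. So both pairs $(\mu,R_y)$ are admissible, and $S(\mu,R_Y)-S(\mu,R_{-1})=2Z(w)$.
\end{proof}

\section{Chebyshev space curves}\label{sec:5}

We now intersect the Chebyshev curve of $A=[1~~D~~D^2]$ with planes through the origin.

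\begin{theorem}\label{thm:trinomial}
Counting the real roots of a trinomial
\[
c_1\,T_1(t)+c_2\,T_D(t)+c_3\,T_{D^2}(t),\qquad c_1,c_2,c_3\in\Q,\quad D\in\N,
\]
is \sharpP-hard under zero-error randomized reductions. The same holds for the roots in $[-1,1]$. Both statements remain true if all real roots are promised to be simple.
\end{theorem}

The theorem follows from an exact formula. Let $(\mu,R)$ be admissible, and let $\eta\leq1$ be the inverse of the product of the denominators of $\mu$ and $R$. Then
\begin{equation}\label{eq:eta}
|u^2+\mu v^2-R|\,\geq\,\eta\qquad\text{for all }(u,v)\in\Z^2.
\end{equation}
Choose an odd integer $D\geq\kappa R/\eta$, where $\kappa$ is a large absolute constant, and put $a=D^2$. Choose $\varepsilon\in\Q$ with $|a\varepsilon/(2\pi^2)-R|\leq\eta/4$. In particular, $0<\varepsilon\leq1/10$. These choices can be made in polynomial time. We consider the function
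\[
E(\theta)\,=\,(1-\cos D\theta)+\mu\,(1-\cos\theta).
\]

\begin{lemma}\label{lem:grid}
Exactly $S(\mu,R)$ of the points $\theta=2\pi j/a$, $j\in\Z/a\Z$, satisfy $(1+4/a)\,E(\theta)\leq\varepsilon-\eta/a$. All others satisfy $E(\theta)\geq\varepsilon+\eta/a$.
\end{lemma}

\begin{proof}
Each residue is uniquely $j=u+Dv$ with $|u|,|v|\leq(D-1)/2$. The rescaled value $\widehat E=aE(2\pi j/a)/(2\pi^2)$ is
\[
\widehat E\,=\,\frac{D^2}{\pi^2}\left(\sin^2\frac{\pi u}{D}+\mu\sin^2\frac{\pi(v+u/D)}{D}\right).
\]
If $|u|,|v|\leq5\sqrt R$, then Taylor expansion gives $\widehat E=u^2+\mu v^2+O(R/D)$, and the error is at most $\eta/4$. Otherwise $(u,v)$ lies outside the ellipse, and one of $|u|$ and $|v+u/D|$ exceeds $\frac92\sqrt R$. Since $|\sin x|\geq2|x|/\pi$ for $|x|\leq\pi/2$, we then have $\widehat E\geq8R$.

By \eqref{eq:eta}, we conclude that $\widehat E\leq R-3\eta/4$ at integer points inside the ellipse, all of which lie in our range, and $\widehat E\geq R+3\eta/4$ at the others. In the first case also $(1+4/a)\widehat E\leq R-\eta/2$. The lemma follows from the choice of $\varepsilon$, because $2\pi^2/4>1$.
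\end{proof}

\begin{proposition}\label{prop:trinomial}
The polynomial
\[
f(t)\,=\,(1+\mu-\varepsilon)\,T_{D^2}(t)-T_D(t)-\mu\,T_1(t)
\]
has exactly $D^2-2S(\mu,R)$ roots in $(-1,1)$, and exactly two other real roots, which lie outside $[-1,1]$. All its real roots are simple.
\end{proposition}

\begin{proof}
Put $c=1+\mu-\varepsilon\geq19/10$ and $F(\theta)=f(\cos\theta)=c\cos a\theta-\cos D\theta-\mu\cos\theta$. For $k\in\Z/2a\Z$, write $\sigma_k=(-1)^k$, $\theta_k=k\pi/a$ and $I_k=\{\theta:|\theta-\theta_k|\leq\pi/(3a)\}$.

We first locate the critical points of $F$. Outside the interiors of the $I_k$ we have $|\sin a\theta|\geq\sqrt3/2$. Since $\frac{\sqrt3}2ca>D+\mu$, the derivative $F'$ has the sign of $-\sin a\theta$ there. On $I_k$ we have
\begin{equation}\label{eq:concave}
\sigma_kF''\,\leq\,-ca^2/2+a+\mu\,\leq\,-a^2/2.
\end{equation}
Hence each $I_k$ contains exactly one critical point $\theta_k^*$, this point is a local maximum of $\sigma_kF$, and there are no other critical points.

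Next we estimate the critical values. Let
\[
E_k\,=\,(1-\sigma_k\cos D\theta_k)+\mu\,(1-\sigma_k\cos\theta_k).
\]
Then $\sigma_kF(\theta_k)=E_k-\varepsilon$. The inequalities $\sin^2x\leq2(1\pm\cos x)$ give
\[
F'(\theta_k)^2\,=\,(D\sin D\theta_k+\mu\sin\theta_k)^2\,\leq\,2a\sin^2D\theta_k+2\mu^2\sin^2\theta_k\,\leq\,4aE_k.
\]
By \eqref{eq:concave}, the maximum of $\sigma_kF$ on $I_k$ exceeds $\sigma_kF(\theta_k)$ by at most $F'(\theta_k)^2/a^2$. Therefore
\begin{equation}\label{eq:critical}
E_k-\varepsilon\,\leq\,\sigma_kF(\theta_k^*)\,\leq\,(1+4/a)\,E_k-\varepsilon.
\end{equation}
Since $D$ and $a$ are odd, $E_{k+a}=E_k$, and $k+a$ and $k$ have opposite parity. Moreover $E_{2j}=E(2\pi j/a)$. By Lemma \ref{lem:grid} and \eqref{eq:critical}, no critical value is zero, and $\sigma_kF(\theta_k^*)<0$ for exactly $2S(\mu,R)$ residues $k$. We call these residues \emph{deficient}.

The $2a$ critical points cut the circle $\R/2\pi\Z$ into arcs on which $F$ is strictly monotone. An arc with no deficient endpoint contains one simple zero. If $k$ is deficient, then $\sigma_kF<0$ on both adjacent arcs. So these arcs contain no zero, and $k\pm1$ are not deficient. It follows that $F$ has $2a-4S(\mu,R)$ zeros, all simple. As $F$ is even and $F(0)=-F(\pi)=-\varepsilon$, they correspond to $a-2S(\mu,R)$ simple roots of $f$ in $(-1,1)$.

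Finally, $f(\cosh s)=c\cosh as-\cosh Ds-\mu\cosh s$ is negative at $s=0$, has positive derivative for $s>0$, and tends to infinity. So $f$ has one root in $(1,\infty)$, which is simple. Since $f$ is odd, the same holds in $(-\infty,-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trinomial}]
By Proposition \ref{prop:trinomial}, either root count determines $S(\mu,R)$. Now apply Proposition \ref{prop:ellipse}.
\end{proof}

\begin{example}
Let $\mu=1$ and $R=11/2$. The disc $u^2+v^2<R$ contains $21$ integer points. The conclusion of Lemma \ref{lem:grid} holds for $D=1001$ and $\varepsilon=108/D^2$, as one checks from the formula for $\widehat E$. Hence
\[
\Big(2-\frac{108}{1002001}\Big)\,T_{1002001}(t)-T_{1001}(t)-T_1(t)
\]
has $1001959$ roots in $[-1,1]$, two further real roots, and $40$ non-real roots.
\end{example}

\begin{remark}
The hard instances are not close to the discriminant on the scale of their bit size. By \eqref{eq:critical} and Lemma \ref{lem:grid}, every critical value of $F$ has absolute value at least $\eta/D^2$. Thus polynomially many bits of precision decide each single sign change. In the monomial basis, high precision is the only obstacle to counting real roots \cite{JS}. Here the obstacle is the arithmetic pattern of the sign changes.
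\end{remark}

\section{Deterministic reductions}\label{sec:6}

The Chebyshev curve $(T_1(t),T_P(t))$ is sampled by an equispaced grid of angles. After rescaling, the samples look locally like the lattice $\Z^2$, and a suitable line in the plane looks like a parabola. The first lemma makes this precise.

\begin{lemma}\label{lem:gadget}
Given $w$, let $\alpha,\beta,\gamma$ be as in Proposition \ref{prop:parabola}, and let $\delta\in(0,1/10]$ be rational. One can compute in polynomial time an odd integer $P\geq5$, an even integer $Q\geq4$, and positive rationals $\rho,\tau$ with $\tau(\gamma^2+1)^2\leq\delta$, such that the functions
\[
G(\theta)=\frac{\cos P\theta-\rho\cos\theta}{\tau},\qquad H(\theta)=\frac{1-\cos P\theta}{\tau}
\]
have the following properties at the points $\theta_j=2\pi j/(PQ)$, $j\in\Z/PQ\Z$.
\begin{enumerate}
\item[(a)] Either $H(\theta_j)\leq\gamma^2+\delta$ or $H(\theta_j)\geq\gamma^2+1$.
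\item[(b)] If $H(\theta_j)\leq\gamma^2+\delta$, then either $|G(\theta_j)|\leq\delta$ or $|G(\theta_j)|\geq1-\delta$.
\item[(c)] Call $j$ \emph{marked} if $H(\theta_j)\leq\gamma^2+\delta$ and $|G(\theta_j)|\leq\delta$. There are exactly $2Z(w)$ marked residues, and $j=0$ is not one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an even $Q\geq\kappa\beta\gamma^2/\delta$, for a large absolute constant $\kappa$. Then every error term $O(\beta\gamma^2/Q)$ below is at most $\delta$. Take an odd $P$ within distance $2$ of $\sqrt3\,Q^2/(\pi\beta)$, and a rational $\tau=(2\pi^2/Q^2)(1+O(1/Q))$. The required bound on $\tau$ holds. With $h=2\pi/P$ we have
\begin{equation}\label{eq:scales}
h=O(\beta/Q^2)=O(1/Q),\qquad\sqrt3\,h/\tau=\beta\,(1+O(1/Q)).
\end{equation}
Let $\nu_0$ be an integer nearest to $P/6+\alpha/\beta$, and put $y_0=h(\nu_0-\alpha/\beta)=\pi/3+O(h)$. Take a rational $\rho$ with $|\rho\cos y_0-1|\leq Q^{-3}$. Then $\rho\sin y_0=\sqrt3+O(1/Q)$.

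Since $G$ and $H$ are even, it suffices to consider $0\leq j\leq PQ/2$, that is, $\theta_j\in[0,\pi]$. Write $j=\xi+Q\nu$ with integers $\nu$ and $-Q/2<\xi\leq Q/2$. The value $H(\theta_j)=(1-\cos(2\pi\xi/Q))/\tau$ increases with $|\xi|$, and
\begin{equation}\label{eq:H}
H(\theta_j)\,=\,\xi^2+O(\gamma^2/Q)\qquad\text{for }|\xi|\leq\gamma+1.
\end{equation}
This proves (a), and shows that its first alternative holds exactly when $|\xi|\leq\gamma$. We assume this from now on.

We have $G=\Psi-H$, where $\Psi(y)=(1-\rho\cos y)/\tau$ is increasing on $[0,\pi]$. For $|x|\leq\gamma^2+2$, the point $y_0+hx$ lies in $(0,\pi)$. Taylor expansion and \eqref{eq:scales} give
\begin{equation}\label{eq:Psi}
\Psi(y_0+hx)\,=\,O(1/Q)+\frac{h\rho\sin y_0}{\tau}\,x+O\Big(\frac{h^2\gamma^4}{\tau}\Big)\,=\,\beta x+O(\beta\gamma^2/Q).
\end{equation}
Now $\theta_j=y_0+hx$ with $x=\nu-\nu_0+\alpha/\beta+\xi/Q$. If $|x|>\gamma^2+2$, then \eqref{eq:Psi} and monotonicity give $|\Psi(\theta_j)|\geq\gamma^2+2-\delta$, and hence $|G(\theta_j)|\geq1$. This case includes $\theta_j=0$ and $\theta_j=\pi$. If $|x|\leq\gamma^2+2$, then \eqref{eq:H} and \eqref{eq:Psi} give
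\begin{equation}\label{eq:G}
G(\theta_j)\,=\,\beta(\nu-\nu_0)+\alpha-\xi^2+O(\beta\gamma^2/Q).
\end{equation}
The main term is an integer, which proves (b).

It also follows that a marked $j$ satisfies $\xi^2=\beta(\nu-\nu_0)+\alpha$. Conversely, each $\xi\in[-\gamma,\gamma]$ with $\xi^2\equiv\alpha\bmod\beta$ determines one such $\nu$. For this $\nu$ we have $|x|=|\xi^2/\beta+\xi/Q|\leq\gamma^2+1$, so \eqref{eq:G} applies and $j$ is marked. Thus exactly $Z(w)$ marked points lie in $(0,\pi)$. Their negatives are the remaining marked points.
\end{proof}

The second lemma shows that one extra Chebyshev term confines all roots to the grid.

\begin{lemma}\label{lem:pin}
Let $F$ be a real trigonometric polynomial with $|F|,|F'|,|F''|\leq L$. Let $a\geq1$ be an integer, and suppose that $|F(2\pi j/a)|\geq\eta>0$ for all $j$. Let $0<d\leq\min\{\eta/(2L),1/a\}$ and $K=6L/d^2$. Then
\[
F(\theta)+K(1-\cos a\theta)
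\]
has exactly two zeros within distance $d$ of each point $2\pi j/a$ at which $F$ is negative. These zeros are simple, and there are no other real zeros.
\end{lemma}

\begin{proof}
At distance at least $d$ from the grid we have $1-\cos a\theta\geq2(ad)^2/\pi^2\geq d^2/5$, so the function is at least $L/5$. Within distance $d$ of a grid point, $F$ has constant sign. If this sign is positive, there is no zero. If it is negative, the function is negative at the grid point and positive at both ends of the interval. Its second derivative on the interval is at least $Ka^2\cos1-L>0$. So it has exactly two zeros there, both simple.
\end{proof}

For $F=\sum_kF_k\cos k\theta$ with rational coefficients, we always take $L\geq1+\sum_k(1+k^2)|F_k|$. Rational values of $L$, $d$ and $K$ can then be computed in polynomial time.

\begin{theorem}\label{thm:surface}
The problem $\Count(2,4)$ is \sharpP-hard and $\Exist(2,4)$ is \textup{NP}-hard, under deterministic reductions.
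\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:gadget} with $\delta=1/10$. By (a), Lemma \ref{lem:pin} applies to $F=H-\gamma^2-\frac12$ with $a=PQ$ and $\eta=2/5$. We choose $L$ so that also $|G'|\leq L$, and we take $d=\min\{1/(10L),1/a\}$. Consider the equations
\begin{equation}\label{eq:surface}
H(u_1)-\gamma^2-\tfrac12+K(1-\cos PQu_1)\,=\,0,\qquad2G(u_1)-\cos u_2\,=\,0.
\end{equation}
They have the form \eqref{eq:system} with $A=\left[\begin{smallmatrix}1&P&PQ&0\\0&0&0&1\end{smallmatrix}\right]$, and $C$ has rank $2$.

The first equation has two solutions $u_1$ near each $\theta_j$ with $H(\theta_j)\leq\gamma^2+\delta$, and no others. They satisfy $|G(u_1)-G(\theta_j)|\leq1/10$. If $j$ is marked, then $|2G(u_1)|\leq2/5$ and the second equation has two solutions $u_2$. If not, then $|2G(u_1)|\geq8/5$ by (b), and it has none. So \eqref{eq:surface} has exactly $8Z(w)$ solutions.
\end{proof}

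\begin{remark}
In the variables $t_i=\cos u_i$, the system \eqref{eq:surface} is also written in the tensor product Chebyshev basis of \cite[Section 4]{BMT}. It has $2Z(w)$ solutions in $[-1,1]^2$. Hence Theorem \ref{thm:surface} holds for tensor product Chebyshev surfaces in four-space as well.
\end{remark}

In one variable, we replace the second equation by the square of $G$, as was done for the parabola itself in \cite{DHKW}.

\begin{lemma}\label{lem:F}
Given $w$, one can compute in polynomial time integers $P,Q$ as in Lemma \ref{lem:gadget}, a rational $\eta\in(0,1]$, and a cosine polynomial $F$ with rational coefficients and frequencies in $\{0,2,P-1,P+1,2P\}$, with the following property. We have $F\leq-\eta$ at exactly $4Z(w)$ of the points $\theta_j=2\pi j/(PQ)$, and $F\geq\eta$ at all others, including $\theta_0=0$.
\end{lemma}

\begin{proof}
Put $\omega=1/(2\gamma^2+1)$, $\delta=\omega/8$ and $\eta=\omega/4$, and apply Lemma \ref{lem:gadget}. Define
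\[
\widetilde H\,=\,H-\frac\tau2H^2\,=\,\frac{1-\cos2P\theta}{4\tau},\qquad F\,=\,G^2+\omega\widetilde H-\frac12.
\]
Expanding $G^2$ shows that $F$ has the stated frequencies. They are all even. So the shift $\theta\mapsto\theta+\pi$ preserves $F$ and the grid, and it changes the sign of $\cos P\theta$. It therefore suffices to show that marked points have $\cos P\theta_j>0$ and $F\leq-\eta$, while unmarked points with $\cos P\theta_j\geq0$ have $F\geq\eta$. We use $\omega\gamma^2-\frac12=-\frac\omega2$ and $0\leq\widetilde H\leq H$.

At a marked point, $\cos P\theta_j=1-\tau H>0$ and $F\leq\delta^2+\omega\delta-\omega/2\leq-\eta$. Now let $j$ be unmarked with $\cos P\theta_j\geq0$, so that $H\leq1/\tau$. If $|G|\geq1-\delta$, then $F\geq0.81-0.5\geq\eta$. Otherwise $H\geq\gamma^2+1$, by (a) and (b). The function $x-\tau x^2/2$ increases on $[0,1/\tau]$, so $\widetilde H\geq\gamma^2+1-\delta/2$. Hence $F\geq\omega(1-\delta)/2\geq\eta$.
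\end{proof}

\begin{theorem}\label{thm:six}
For polynomials $f=c_0+c_1T_{a_1}+\cdots+c_5T_{a_5}$ with rational coefficients, the following hold under deterministic reductions.
\begin{enumerate}
\item Deciding whether $f$ has a root in $[-1,1]$ is \textup{NP}-hard, and counting these roots is \sharpP-hard.
\item Deciding whether $f\geq0$ on $[-1,1]$ is \textup{coNP}-hard.
\item Deciding whether all roots of $f$ are real is \textup{coNP}-hard.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F=\sum_kF_k\cos k\theta$ be as in Lemma \ref{lem:F}, let $a=PQ>2P$, and let $K$ be as in Lemma \ref{lem:pin}. The polynomials
\[
f_\pm(t)\,=\,\pm\sum_kF_kT_k(t)+K(1-T_a(t))
\]
have the required form and degree $a$. By Lemma \ref{lem:pin}, the functions $f_+(\cos\theta)$ and $f_-(\cos\theta)$ have $8Z(w)$ and $2(a-4Z(w))$ zeros respectively, all simple. An even function has no simple zero at $0$ or $\pi$. Hence $f_+$ has $4Z(w)$ roots in $[-1,1]$ and $f_-$ has $a-4Z(w)$, all of them simple and different from $\pm1$. This proves 1. It also proves 2, since $f_+(1)=F(0)>0$.

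For $t\geq1$ and $k\leq a$ we have $0\leq T_k(t)-1\leq T_a(t)-1$. As $K\geq\sum_k|F_k|$, this gives $f_-(t)\leq-F(0)<0$. The polynomial $f_-$ is even, so it has no real roots outside $[-1,1]$. Thus all its roots are real if and only if $Z(w)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part 1 is Theorem \ref{thm:easy}. The pairs $(1,3)$, $(1,5)$ and $(2,4)$ are covered by Theorems \ref{thm:trinomial}, \ref{thm:six} and \ref{thm:surface}. For $m=1$ we use that the hard instances have no root at $\pm1$, so that each root $t\in[-1,1]$ gives two solutions $u$. Adding a variable $u_{m+1}$ and the equation $\cos u_{m+1}=0$ doubles the number of solutions and replaces $(m,n)$ by $(m+1,n+1)$. Adding a term with zero coefficients replaces $(m,n)$ by $(m,n+1)$. These two operations reach all remaining pairs.
\end{proof}

\section{Applications and future directions}\label{sec:7}

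\subsection{Roots and the unit circle}

Our constructions also apply to complex roots in the monomial basis. The link is the following perturbation statement.

\begin{lemma}\label{lem:rouche}
Let $g$ be a polynomial of degree less than $a$, the absolute values of whose coefficients sum to at most $W\geq1$. Suppose that $|{\rm Re}\,g(\zeta)|\geq\eta$ for all $a$-th roots of unity $\zeta$, where $0<\eta\leq1$. Put $\epsilon=\eta/(20W^2)$. Then $z^a-1-\epsilon g(z)$ has no root on the unit circle, and its number of roots outside the circle is the number of $\zeta$ with ${\rm Re}\,g(\zeta)>0$.
\end{lemma}

\begin{proof}
Substitute $z=\zeta e^{s/a}$. On the disc $|s-\epsilon g(\zeta)|\leq\epsilon\eta/2$ we have $|s|\leq2\epsilon W\leq1/10$, and
\[
\big|\big(e^s-1-\epsilon g(\zeta e^{s/a})\big)-\big(s-\epsilon g(\zeta)\big)\big|\,\leq\,|s|^2+2\epsilon W|s|\,\leq\,8\epsilon^2W^2\,<\,\epsilon\eta/2.
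\]
By Rouch\'e's theorem the disc contains one zero $s$. Its real part has the sign of ${\rm Re}\,g(\zeta)$. Different $\zeta$ give different roots $z$, because $|s|<\pi$. So we have found all $a$ roots.
\end{proof}

\begin{corollary}\label{cor:circle}
Consider polynomials in $\Q[z]$, written in the monomial basis with binary exponents.
\begin{enumerate}
\item With at most four terms, counting the roots in the open unit disc is \sharpP-hard under zero-error randomized reductions.
\item With at most six terms, deciding whether all roots lie in the open unit disc is \textup{coNP}-hard.
\item With at most eleven terms, deciding whether some root has modulus one is \textup{NP}-hard.
\end{enumerate}
\end{corollary}

\begin{proof}
For 1, use the notation of Section \ref{sec:5} and take $g(z)=z^D+\mu z-(1+\mu-\varepsilon)$, $a=D^2$. Then ${\rm Re}\,g(e^{i\theta})=\varepsilon-E(\theta)$. By Lemma \ref{lem:grid}, we can apply Lemma \ref{lem:rouche} with $\eta/a$ in place of $\eta$. The resulting tetranomial has $D^2-S(\mu,R)$ roots in the open disc.

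For 2, take $F$ from Lemma \ref{lem:F}, $g(z)=-\sum_kF_kz^k$ and $a=PQ$. Lemma \ref{lem:rouche} gives a polynomial with at most six terms, with $4Z(w)$ roots outside the circle and none on it.

For 3, take $z^af_+((z+z^{-1})/2)$, with $f_+$ from the proof of Theorem \ref{thm:six}.
\end{proof}

Bohl \cite{bohl} found a closed formula for the number of roots of a trinomial in a disc, see also \cite{TdW}. By part 1, no such formula for tetranomials can be evaluated in polynomial time, unless ${\rm NP}={\rm ZPP}$. Part 2 says that asymptotic stability of scalar linear difference equations is coNP-hard already for five delays. Part 3 is Plaisted's theorem \cite{plaisted} with a bounded number of terms.

\subsection{Bounds on the number of real roots}

Since exact counts are hard, one may turn to bounds. With six terms, even approximating the number of roots in $[-1,1]$ up to a finite factor is NP-hard, because Theorem \ref{thm:six} separates zero from nonzero. Without a constant term, there is always a large lower bound. Conjecture 6.1 of \cite{BMT} predicts that a real hyperplane through the origin meets the Chebyshev curve of $A=[a_1~\cdots~a_n]$ in at least $\min_ja_j$ real points, when three of the entries are pairwise coprime. We record that this follows from the classical sign change argument for orthogonal polynomials \cite[Section 3.3]{szego}.

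We may assume that $\min_ja_j>0$ and that $f=\sum_jc_jT_{a_j}$ is nonzero. Then $f$ is orthogonal to all polynomials of degree less than $\min_ja_j$, for the weight $(1-t^2)^{-1/2}$. It is not orthogonal to $\prod_i(t-t_i)$, where the $t_i$ are its sign changes in $(-1,1)$. So there are at least $\min_ja_j$ sign changes. They give distinct points of the curve, because the parametrization is injective \cite[Theorem 3.9]{BMT}.

\subsection{Open problems}

We do not know whether Theorem \ref{thm:trinomial} holds under deterministic reductions. Randomness enters only in finding the Gaussian primes of Proposition \ref{prop:ellipse}. For the existence of a real solution, Theorem \ref{thm:main} leaves exactly two cases open, namely $\Exist(1,3)$ and $\Exist(1,4)$. Finally, our hardness results are lower bounds only. Membership of $\Count(m,n)$ in \#P would seem to require a way to handle nearly multiple solutions, and for $n\geq m+2$ we have no substitute for \eqref{eq:baker}.

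\end{document}
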